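# A short proof of the multi-scale heavy-traffic limit for generalized Jackson networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Dai and Guang proved that when the stations of a generalized Jackson network approach full utilization at separated rates, the rescaled queue lengths converge to independent reflected Brownian motions. We give a short proof based on two observations. For polynomial noise, the network's reflection problem has an explicit solution once the scales are far enough apart. The noises at different scales come, up to negligible errors, from disjoint stretches of one random walk. The proof uses no strong approximation and no induction over stations, and it needs only finite variances. It also covers blocks of stations and general initial conditions.

## 1. Introduction

### The model

There are $J$ single-server stations. The routing matrix $P$ is *transient*: it is substochastic and $P^n\to0$. Put $R=I-P'$, where a prime denotes transposition. The external arrival rates are $\alpha_j\ge0$, the total arrival rates are $\lambda=R^{-1}\alpha$, and the service rates are $\mu_j$.

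We treat arrivals and services alike, as *streams* $\ell$ of events. There is an arrival stream $(e,j)$ for each $j$ with $\alpha_j>0$, and a service stream $(s,j)$ for each $j$. Stream $\ell$ has i.i.d. inter-event times $\tau_\ell(n)$, with mean $1$ and variance $c_\ell^2<\infty$, measured on a clock $\theta_\ell$. Its $n$th event changes the queue-length vector $Z$ by $\Delta_\ell(n)$.

| stream $\ell$ | clock $\theta_\ell(t)$ | jump $\Delta_\ell(n)$ | mean jump $m_\ell$ | nominal rate $\nu_\ell$ |
|---|---|---|---|---|
| $(e,j)$ | $\alpha_jt$ | $\mathbf e_j$ | $\mathbf e_j$ | $\alpha_j$ |
| $(s,j)$ | $\mu_j\int_0^t\mathbf 1\{Z_j(s)>0\}\,ds$ | $\phi_j(n)-\mathbf e_j$ | $-R\mathbf e_j$ | $\lambda_j$ |

Here $\mathbf e_j$ is the $j$th unit vector. The i.i.d. routing vectors $\phi_j(n)$ equal $\mathbf e_i$ with probability $P_{ji}$, and $0$ with the remaining probability. The sequences $\tau_\ell$ and $\phi_j$ and the initial state $Z(0)$ are mutually independent. The process $Z\ge0$ satisfies

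$$
Z(t)=Z(0)+\sum_\ell\sum_{n\le N_\ell(t)}\Delta_\ell(n),\qquad
N_\ell(t)=\max\Big\{n\ge0:\sum_{i\le n}\tau_\ell(i)\le\theta_\ell(t)\Big\}. \tag{1}
$$

These are the system equations of [4, §4.1].

The vectors $\mu$ and $Z(0)$, and no other data, depend on a parameter $r\to0$, which we suppress. Positive functions $\gamma_1,\dots,\gamma_K$ of $r$ are *separated scales* if $\gamma_1\to0$ and $\gamma_{k+1}/\gamma_k\to0$ for $k<K$. For a path $x$ we write

$$
x^{[k]}(t)=\gamma_k\,x(t/\gamma_k^2),\qquad \|x\|_T=\sup_{t\le T}|x(t)|,
$$

where $|\cdot|$ is the maximum norm. We write $\iota(t)=t$, and "u.o.c." means uniformly on compact intervals. Sets used as subscripts select rows, or rows and columns.

### The theorem

Let $w_{ik}$ be the probability that a job leaving station $i$ reaches station $k$ while visiting only stations of $L=\{1,\dots,k-1\}$ in between:

$$
w_{ik}=P_{ik}+P_{iL}(I-P_{LL})^{-1}P_{Lk}.
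$$

Transience gives $w_{kk}<1$. With $c_{e,i}=0$ when $\alpha_i=0$, put

$$
\begin{aligned}
\sigma_k^2={}&\sum_{i<k}\alpha_i\big(w_{ik}^2c_{e,i}^2+w_{ik}(1-w_{ik})\big)+\alpha_kc_{e,k}^2\\
&+\sum_{i>k}\lambda_i\big(w_{ik}^2c_{s,i}^2+w_{ik}(1-w_{ik})\big)
+\lambda_k\big(c_{s,k}^2(1-w_{kk})^2+w_{kk}(1-w_{kk})\big).
\end{aligned}\tag{2}
$$

Let $\Phi(x)(t)=x(t)+\sup_{s\le t}(-x(s))^+$ be the one-dimensional reflection map.

**Theorem 1.** *Let $\gamma_1,\dots,\gamma_J$ be separated scales and let $\mu_k=\lambda_k+\gamma_k$. Suppose that*

$$
(\gamma_kZ_k(0))_{k\le J}\Rightarrow\xi\ \text{ in }\mathbb R_+^J,\qquad
\gamma_{k-1}Z_k(0)\to\infty\ \text{ in probability for }2\le k\le J.
$$

*Then, in $D([0,\infty),\mathbb R^J)$ with the $J_1$ topology,*

$$
\big(Z_k^{[k]}\big)_{k\le J}\ \Rightarrow\ \Big(\Phi\big(\xi_k-(1-w_{kk})\iota+\sigma_k\beta_k\big)\Big)_{k\le J},
$$

*where $\beta_1,\dots,\beta_J$ are independent standard Brownian motions, independent of $\xi$. In particular, if the $\xi_k$ are independent, the coordinates of the limit are independent reflected Brownian motions with initial states $\xi_k$, drifts $-(1-w_{kk})$ and variances $\sigma_k^2$.*

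### Previous work

Reiman [11] proved the heavy-traffic limit on a single scale. Dai, Glynn and Xu [5] introduced the multi-scale regime and proved a product-form limit for the stationary distribution, with the constants $w_{ik}$ and $\sigma_k^2$ above. Related decoupling results hold for stationary tree networks with Gaussian input [10] or Lévy input [7].

Theorem 1 is the main theorem of Chen, Dai and Guang [4, Theorem 1]. They assume in addition that the inter-event times have moments of order $2+\varepsilon$, that the $\gamma_k$ are increasing in $r$, and that

$$
\gamma_1^{(2-\varepsilon)/(2+\varepsilon)}\sqrt{\log\log(1/\gamma_1)}\,\log\log(1/\gamma_J)\to0 .
$$

To our knowledge, theirs is the only previous proof.

### What is new

The main contribution is a simpler proof. It consists of two short lemmas, which replace the steps of [4] as follows.

| Task | Proof in [4] | Proof here |
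|---|---|---|
| Isolate station $k$ | Induction over the lighter stations, with a Gaussian elimination at each step; then a regulator bound and a separate lemma for the heavier stations | One explicit solution for the whole network (Lemma 2) |
| Pass to Brownian noise | Strong approximation, the law of the iterated logarithm, the Csörgő–Révész increment theorem, and five error estimates | Donsker's theorem and the law of large numbers (Lemma 3) |
| Prove independence | A Gaussian covariance computation, transferred through the strong approximation | Disjoint steps of a random walk are independent (Lemma 3) |

The proof needs none of the three additional assumptions. The same two lemmas give the lowest-rate and blockwise network theorems of [4], and they identify the limits under the other initial conditions, which [4] leaves open (Section 6). We do not recover the almost sure coupling rate of [4, Proposition 1], which is not part of the limit theorem.

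Several ingredients are borrowed.

- The reflection representation and the random time change go back to Reiman [11].
- Treating lighter stations as instantaneous switches and heavier ones as saturated sources is the viewpoint of bottleneck analysis [2, 6].
- Smoothing the input is used in [4, Appendix E] to show that one block with diverging drift tends to zero. Our observation is that, after smoothing, the *entire* problem can be solved at once.
- Discarding the beginning of a random walk to gain independence is a classical device.

## 2. Standard tools

**The reflection map** ([8]; for càdlàg paths, [3, §7.2] or [12, §14.2]). Let $Q$ be transient and $G=I-Q'$. For every càdlàg path $x$ with $x(0)\ge0$, on $[0,T]$ or on $[0,\infty)$, there is a unique càdlàg pair $(z,y)$ such that

$$
z=x+Gy\ge0,\qquad y(0)=0,\qquad y\text{ is nondecreasing},\qquad \int z_j\,dy_j=0\ \text{ for all }j. \tag{3}
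$$

Write $z=\Phi_G(x)$. This map is measurable, and the solutions for two inputs $x,\bar x$ satisfy

$$
\|z-\bar z\|_T+\|y-\bar y\|_T\le\kappa\,\|x-\bar x\|_T, \tag{4}
$$

where $\kappa$ depends only on $G$. In dimension one, $\Phi_G=\Phi$. The proof in [4] starts from this result too.

**Textbook probability** [1, 9]. We use the strong law of large numbers, Doob's $L^2$ inequality, Slutsky's lemma, the continuous mapping theorem and Skorokhod's representation theorem. We also use Donsker's theorem: if $M$ is a random walk in $\mathbb R^p$ with centered i.i.d. steps of finite covariance $\Sigma$, then $\gamma M(\lfloor\cdot/\gamma^2\rfloor)$ converges weakly, as $\gamma\to0$, to a Brownian motion with covariance $\Sigma$.

Convergence in $J_1$ to a continuous path is the same as u.o.c. convergence. Hence addition, and composition with nondecreasing time changes, are continuous at continuous paths.

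## 3. Solving the reflection problem

Partition the stations into three sets: $L$ (light), $C$ (critical) and $H$ (heavy). The sets $L$ and $H$ may be empty. We list the parts of a vector in this order. For Theorem 1 the reader needs only

$$
L=\{1,\dots,k-1\},\qquad C=\{k\},\qquad H=\{k+1,\dots,J\}. \tag{5}
$$

Define $J\times|C|$ matrices $u,w$ and a square matrix $G$ by

$$
u_L=(I-P_{LL})^{-1}P_{LC},\quad u_C=I,\quad u_H=0,\qquad w=Pu,\qquad G=I-w_C'. \tag{6}
$$

Expanding the inverse as a geometric series shows that $w_C$ is the transition matrix of a job observed only in $C$, and killed when it exits or enters $H$. So $w_C$ is transient and $\Phi_G$ is defined. In case (5), $w$ is the column $(w_{ik})_i$ and $G$ is the number $1-w_{kk}$.

Since $w_L=P_{LL}u_L+P_{LC}=u_L$ and $u'R=(u-w)'$, we have

$$
u'Rh=Gh_C\qquad\text{for every }h\in\mathbb R^J\text{ with }h_H=0. \tag{7}
$$

**Lemma 2.** *Let $x^n=a^n+v^n-Rd^n\iota$, where $a^n\in\mathbb R_+^J$, $d^n\in\mathbb R^J$, and $v^n$ is càdlàg with $v^n(0)=0$. Suppose that*

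$$
a^n\to(0,a,\infty),\qquad d^n\to(\infty,d,0),\qquad v^n\to v\ \text{ u.o.c.},
$$

*where the first two limits are coordinatewise, $a,d\in\mathbb R^C$, and $v$ is continuous. Then*

$$
\Phi_R(x^n)_C\to\Phi_G(a+u'v-Gd\iota)\quad\text{u.o.c.} \tag{8}
$$

*Proof.* Fix $T$ and $\varepsilon>0$. Replace $a^n_L,a^n_C,d^n_C,d^n_H$ by their limits. Replace $v$ and all the $v^n$ by one polynomial path that vanishes at $0$ and is within $\varepsilon$ of $v$ on $[0,T]$. The diverging terms $a_H^n$ and $d_L^n$ are untouched, so by (4) both sides of (8) change by at most $O(\varepsilon)+o(1)$ on $[0,T]$. It therefore suffices to treat the case

$$
a^n=(0,a,a_H^n),\qquad d^n=(d_L^n,d,0),\qquad v^n=v\ \text{ a polynomial}.
$$

We show that in this case the two sides of (8) are *equal* on $[0,T]$ for large $n$.

Let $(\zeta,\eta)$ solve (3) for the matrix $G$ and the input $a+u'v-Gd\iota$. Define a path $h$, which does not depend on $n$, by

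$$
h_H=0,\qquad h_C=\eta-d\iota,\qquad h_L=-(R_{LL})^{-1}(v_L+R_{LC}h_C).
$$

Put

$$
z=a^n+v+Rh,\qquad y=h+d^n\iota .
$$

Then $z=x^n+Ry$ and $y(0)=0$. We check the remaining conditions of (3) on $[0,T]$.

- **On $L$.** The choice of $h_L$ gives $z_L=0$. Also
$$
y_L=-(R_{LL})^{-1}R_{LC}\,\eta+(p+d_L^n\iota),
$$
where $p=(R_{LL})^{-1}(R_{LC}d\iota-v_L)$ is a fixed polynomial. The first term is nondecreasing, because $(R_{LL})^{-1}=\sum_{m\ge0}(P_{LL}')^m\ge0$ and $R_{LC}\le0$. The second is nondecreasing on $[0,T]$ for large $n$, because $d_L^n\to\infty$.

- **On $C$.** We have $y_C=\eta$. Since $z_L=0$ and $u_H=0$, identity (7) gives
$$
z_C=u'z=a+u'v+G(\eta-d\iota)=\zeta .
$$
So the conditions hold by the choice of $(\zeta,\eta)$.

- **On $H$.** We have $y_H=0$. Also $z_H=a_H^n+(v+Rh)_H\ge0$ on $[0,T]$ for large $n$, because $a_H^n\to\infty$.

By uniqueness, $\Phi_R(x^n)=z$ on $[0,T]$ for large $n$. Its $C$-part is $\zeta$, as claimed. ∎

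## 4. The noise at separated scales

For each stream, define a centered random walk and the clock time elapsed since the last event:

$$
M_\ell(t)=\sum_{n\le t}\big(\Delta_\ell(n)-m_\ell\tau_\ell(n)\big),\qquad
\rho_\ell(t)=\theta_\ell(t)-\sum_{n\le N_\ell(t)}\tau_\ell(n).
$$

Note that $0\le\rho_\ell(t)\le\tau_\ell(N_\ell(t)+1)$. Put

$$
V=\sum_\ell\big(M_\ell\circ N_\ell-m_\ell\rho_\ell\big),\qquad
Y_j(t)=\mu_j\int_0^t\mathbf 1\{Z_j(s)=0\}\,ds .
$$

Equation (1) reads $Z=Z(0)+V+\sum_\ell m_\ell\theta_\ell$. Since $\theta_{s,j}=\mu_j\iota-Y_j$ and $\alpha=R\lambda$, this is

$$
Z=\big[Z(0)+V-R(\mu-\lambda)\iota\big]+RY. \tag{9}
$$

Thus $(Z,Y)$ solves (3) for the matrix $R$ and the bracketed input. Rescaling preserves (3), so

$$
Z^{[k]}=\Phi_R\Big(\gamma_kZ(0)+V^{[k]}-R\,\frac{\mu-\lambda}{\gamma_k}\,\iota\Big). \tag{10}
$$

A step of $M_\ell$ has covariance $\Sigma_\ell=\operatorname{Cov}\Delta_\ell(1)+c_\ell^2m_\ell m_\ell'$. Put $\Gamma=\sum_\ell\nu_\ell\Sigma_\ell$.

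**Lemma 3.** *Let $\gamma_1,\dots,\gamma_K$ be separated scales. Suppose that $\mu\to\lambda$ and*

$$
(\gamma_kZ(0))_{k\le K}\Rightarrow(\xi^k)_{k\le K}\quad\text{in }([0,\infty]^J)^K. \tag{11}
$$

*Then, jointly with (11), $(V^{[k]})_{k\le K}\Rightarrow(B^k)_{k\le K}$. Here the $B^k$ are independent driftless Brownian motions with covariance $\Gamma$, started at $0$ and independent of $(\xi^k)_{k\le K}$.*

*Proof. Step 1: different scales use different steps.* Let $M=(M_\ell)_\ell$. By Donsker's theorem, each $M^{[k]}$ converges weakly to a process $W=(W_\ell)_\ell$, where the $W_\ell$ are independent Brownian motions with covariances $\Sigma_\ell$.

Put $s_k=\gamma_k/\gamma_{k-1}\to0$ and $t_k=\gamma_k/\gamma_{k+1}\to\infty$, with $s_1=0$ and $t_K=\infty$. For small $r$, the process

$$
\widetilde M^k(t)=M^{[k]}(t\wedge t_k)-M^{[k]}(t\wedge s_k)
$$

uses only the steps of $M$ with index in $(s_k/\gamma_k^2,\,t_k/\gamma_k^2]$. These intervals are disjoint, because $t_k/\gamma_k^2=s_{k+1}/\gamma_{k+1}^2$. So $\widetilde M^1,\dots,\widetilde M^K$ and $Z(0)$ are independent.

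Once $t_k\ge T$, Doob's inequality gives

$$
\mathbb E\|M^{[k]}-\widetilde M^k\|_T^2\le\mathbb E\|M^{[k]}\|_{s_k}^2=O(s_k)\to0 .
$$

Hence $(M^{[k]})_k\Rightarrow(W^k)_k$ jointly with (11), where the $W^k$ are independent copies of $W$, independent of $(\xi^k)_k$.

*Step 2: the streams run at their nominal rates.* Fix $k$ and $T$, and let $S=T/\gamma_k^2\to\infty$. The estimates in this step hold almost surely.

Since $\theta_\ell(S)=O(S)$, the strong law gives $N_\ell(S)=O(S)$. Applied to $\tau_\ell(n)^2$, it gives $\tau_\ell(n)=o(\sqrt n)$. Therefore

$$
\|\rho_\ell\|_S=o(\sqrt S). \tag{12}
$$

Applied to the centered walks $\sum_{i\le n}(\tau_\ell(i)-1)$ and $M_\ell(n)$, the strong law now gives

$$
\|N_\ell-\theta_\ell\|_S=o(S),\qquad \|V\|_S=o(S).
$$

Compare (9) with the constant input $Z(0)$, for which $y=0$. By (4),

$$
\|Y\|_S\le\kappa\big(\|V\|_S+|R(\mu-\lambda)|\,S\big)=o(S).
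$$

Since $\theta_{e,j}=\alpha_j\iota$ and $\theta_{s,j}=\mu_j\iota-Y_j$, it follows that $\|N_\ell-\nu_\ell\iota\|_S=o(S)$. In other words,

$$
\bar N_\ell^k:=\gamma_k^2N_\ell(\cdot/\gamma_k^2)\to\nu_\ell\iota\quad\text{u.o.c.}
$$

Likewise, (12) says that $\rho_\ell^{[k]}\to0$ u.o.c.

*Step 3: substitute.* The limits in Step 2 are deterministic, so they hold jointly with those of Step 1. By the continuous mapping theorem, jointly in $k$ and with (11),

$$
V^{[k]}=\sum_\ell\big(M_\ell^{[k]}\circ\bar N_\ell^k-m_\ell\rho_\ell^{[k]}\big)
\ \Rightarrow\ B^k:=\sum_\ell W_\ell^k(\nu_\ell\,\cdot).
$$

The $B^k$ have the stated law and independence. ∎

## 5. Proof of Theorem 1

**Convergence.** For $j<k$, we have $\gamma_kZ_j(0)=(\gamma_k/\gamma_j)\,\gamma_jZ_j(0)\to0$ in probability. For $j>k$ and small $r$, we have $\gamma_kZ_j(0)\ge\gamma_{j-1}Z_j(0)$, which tends to $\infty$ in probability. So (11) holds with $K=J$, and

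$$
\xi^k=(0,\dots,0,\xi_k,\infty,\dots,\infty),\qquad
\frac{\mu-\lambda}{\gamma_k}\to(\infty,\dots,\infty,1,0,\dots,0).
$$

Take any sequence $r\to0$. By Skorokhod's representation theorem, we may assume that the joint convergence in Lemma 3 is almost sure. By (10), this does not change the joint law of the $Z^{[k]}$.

For each $k$, apply Lemma 2 to (10) path by path, with the partition (5) and its vector $u=u^k$. Almost surely, for all $k$,

$$
Z_k^{[k]}\to\Phi\big(\xi_k-(1-w_{kk})\iota+(u^k)'B^k\big)\quad\text{u.o.c.}
$$

The processes $(u^k)'B^k$ are independent Brownian motions, independent of $\xi$. It remains to compute their variances.

**The variance.** Fix $k$ and write $w_i=w_{ik}$. Then $u=(w_1,\dots,w_{k-1},1,0,\dots,0)'$ and $Pu=w$. By the definition of $\Gamma$,

$$
u'\Gamma u=\sum_i\alpha_ic_{e,i}^2u_i^2+\sum_i\lambda_ic_{s,i}^2(u_i-w_i)^2+\sum_i\lambda_i\operatorname{Var}(u'\phi_i(1)).
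$$

The first two sums are exactly the terms of (2) that contain some $c_{e,i}^2$ or $c_{s,i}^2$. In the third,

$$
\operatorname{Var}(u'\phi_i(1))=\sum_jP_{ij}u_j^2-w_i^2=w_i(1-w_i)-\sum_jP_{ij}u_j(1-u_j).
$$

Since $\sum_i\lambda_iP_{ij}=\lambda_j-\alpha_j$, the third sum equals

$$
\sum_i\lambda_iw_i(1-w_i)-\sum_{j<k}(\lambda_j-\alpha_j)w_j(1-w_j)
=\sum_{i<k}\alpha_iw_i(1-w_i)+\sum_{i\ge k}\lambda_iw_i(1-w_i).
$$

These are the remaining terms of (2). So $u'\Gamma u=\sigma_k^2$, and Theorem 1 is proved. ∎

## 6. Blocks and general initial conditions

This section is not needed for Theorem 1. It records what the two lemmas give for other partitions.

Divide the stations into nonempty blocks $A_1,\dots,A_K$. Suppose that $(\mu-\lambda)_{A_k}=\gamma_kb^k$, where the $\gamma_k$ are separated scales and the $b^k$ are fixed vectors with positive entries. Assume (11), with $\xi^k$ almost surely finite on $A_k$. Set

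$$
L_k=A_1\cup\dots\cup A_{k-1},\qquad H_k=\{j:\xi_j^k=\infty\},
$$

and let $C_k$ consist of the other stations. The sets $H_k$ and $C_k$ may be random. Define $u^k$ and $G^k$ from these sets by (6). Let $d^k\in\mathbb R^{C_k}$ equal $b^k$ on $A_k$ and $0$ elsewhere.

**Theorem 4.** *Under these assumptions, with $B^k$ as in Lemma 3, jointly for $k\le K$,*

$$
Z_{A_k}^{[k]}\ \Rightarrow\ \Phi_{G^k}\big(\xi_{C_k}^k+(u^k)'B^k-G^kd^k\iota\big)_{A_k}.
$$

*The limiting blocks are conditionally independent given $(\xi^k)_k$. They are independent if $\xi^1,\dots,\xi^K$ are.*

*Proof.* For $j\in A_i$ with $i<k$, we have $\gamma_kZ_j(0)=(\gamma_k/\gamma_i)\,\gamma_iZ_j(0)\to0$ in probability. So $\xi^k$ vanishes on $L_k$, and $(L_k,C_k,H_k)$ is a partition with $A_k\subseteq C_k$. Relative to this partition,

$$
\xi^k=(0,\xi_{C_k}^k,\infty),\qquad (\mu-\lambda)/\gamma_k\to(\infty,d^k,0).
$$

Make the convergence in Lemma 3 almost sure and apply Lemma 2 to (10). That lemma is applied path by path, so the partition may depend on the path. The independence statements hold because the $k$th limit is a function of $(\xi^k,B^k)$ alone. ∎

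To compare with [4], rewrite (6) as

$$
G=R_{CC}-R_{CL}(R_{LL})^{-1}R_{LC},\qquad u'=\big(-R_{CL}(R_{LL})^{-1},\ I,\ 0\big).
$$

These are submatrices of the matrices called $G$ and $E$ there. Theorem 4 then specializes as follows.

- **Matching-rate initial conditions.** Here $\xi^k$ is infinite on all blocks after $A_k$, so $C_k=A_k$. This gives [4, Theorem 5].
- **Lowest-rate initial conditions.** Here $\gamma_1Z(0)$ has a finite limit, so $\xi^k=0$ for $k\ge2$ and $C_k=A_k\cup\dots\cup A_K$. This gives [4, Theorems 3 and 6].
- **All other initial conditions.** Suppose only that the scaled initial states $\gamma_kZ_{A_k}(0)$ are tight, which is necessary for convergence. Since $[0,\infty]$ is compact, every sequence $r\to0$ has a subsequence satisfying the assumptions of Theorem 4. The theorem therefore identifies every possible limit.
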